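# Spinor self-ordering in a degenerate cavity: from the Dicke ferromagnet to the Sherrington–Kirkpatrick glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium self-ordering of $N$ Raman-driven spins whose Ising interaction is carried by $M$ effective modes of a degenerate optical cavity. The case $M=1$ is the ferromagnet observed by Kroeze *et al.* For $M\ll N$ we prove that mean-field theory remains exact and find the threshold in closed form. For $M\gg N$ we prove that the free energy is that of the Sherrington–Kirkpatrick (SK) spin glass at every temperature and transverse field, with glass order when both are low. This holds although all the couplings are fixed by only $N$ random positions. The equivalence fails for $M<N/21$, so the cloud width needed for an SK glass scales as $N^{1/4}$. The many-mode result covers confocal and 4/7 resonators, and its free-energy statement does not need the single-recoil approximation.

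---

Photons exchanged through an optical resonator couple all the atoms inside it, in a pattern set by the geometry of the modes [1]. One mode gives Dicke superradiance, whose thermodynamics has been known since Hepp and Lieb [2]. Many modes give couplings of both signs, and a spin glass is expected [3,4]. Here we derive both outcomes from one Hamiltonian and find the scale of the mode number that separates them.

Kroeze *et al.* [5], following a proposal of Mivehvar *et al.* [6], drove two hyperfine states of a condensate with cavity-assisted Raman transitions and observed joint ordering of spin and motion. They described it, in the single-recoil approximation, as an infinite-range Ising ferromagnet in a transverse field. They also imposed a domain wall with a higher-order mode, and proposed the interaction as a route to quantum spin glasses.

That route has since been followed. Sign-changing couplings were measured in a confocal cavity [7]. Marsh *et al.* [8] extended the Raman scheme to that cavity and found numerically that the coupling spectrum approaches the semicircle law beyond a cloud width that grows with $N$. Signatures of replica symmetry breaking have been simulated [9] and observed in networks of up to 25 density-wave pseudospins [10–12].

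These works are interpreted through the SK model, but to our knowledge the identification has not been proved. Early theory assumed independent Gaussian couplings [4]. The standard universality theorems also require independence [13,14], and a recent result for structured matrices concerns the replica-symmetric regime [15]. The cavity kernel on a regular chain gives a different, disorder-free glass [16].

Can $N$ random positions produce the thermodynamics of $N(N-1)/2$ independent couplings? We show that they can, provided the atoms sample enough modes. All proofs are in the Supplemental Material.

We first specify the model. Eliminating the photons and removing the checkerboard signs by the gauge rotation of Ref. [5] gives

$$
H=-b\sum_i\sigma^z_i-g\sum_{i<j}K_{ij}\,\sigma^x_i\sigma^x_j,\qquad K_{ij}=\cos\frac{2\,\mathbf r_i\cdot\mathbf r_j}{w_0^2}. \tag{1}
$$

Here $w_0$ is the cavity waist and $b\ge0$ is half the spin splitting. The kernel $K$ is that of an ideal confocal cavity with pointlike spins [7,8]. As in Ref. [8], the positions $\mathbf r_i\in\mathbb R^2$ are independent centered Gaussians of width $w$, which may depend on $N$. The effective number of modes is

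$$
M=1+4(w/w_0)^4 .
$$

At $w=0$, Eq. (1) is the ferromagnet of Ref. [5]. In the notation used there, $2b=2\omega_r-\tilde\delta$ and $g=2\eta_D^2/(N|\tilde\Delta_c|)$.

Let $\mathbb E$ denote the disorder average and $f_N=-(\beta N)^{-1}\mathbb E\ln\mathrm{Tr}\,e^{-\beta H}$. Free spins have $f_0=-\beta^{-1}\ln(2\cosh\beta b)$. Limits are taken as $N\to\infty$ at fixed $\beta$ and $b$.

**Result 1 (few modes).** *Let $M/N\to0$ and $g=g_0g_c$, where $g_0>0$ is fixed and*

$$
g_c=\frac{1+\sqrt{4M-3}}{2N}\,\frac{b}{\tanh\beta b}. \tag{2}
$$

*Then $f_N\to f_0$ if $g_0\le1$, and $\limsup f_N<f_0$ if $g_0>1$.*

At $M=1$ and $\beta\to\infty$, Eq. (2) is the threshold $\eta_D^2=|\tilde\Delta_c|(2\omega_r-\tilde\delta)/4$ of Ref. [5]. For large $M$, a state that realizes the instability is a zone plate of concentric domain walls.

We now turn to many modes, where a general kernel costs no extra work. Let $x_1,\dots,x_N$ be independent with law $\gamma$, and let $W(x,y)$ be real and symmetric. Both may depend on $N$. Write $\|W\|$ for the operator norm on $L^2(\gamma)$ and $W^2$ for the pointwise square. We assume, for a fixed $B\geq1$,

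$$
|W|\le B,\qquad N\|W\|^2\to0,\qquad \|W^2-1\|\to0. \tag{3}
$$

**Result 2 (many modes).** *Replace $gK_{ij}$ in Eq. (1) by $JW(x_i,x_j)/\sqrt N$, with $J>0$ fixed. Let $f_N^{\rm SK}$ be the free energy obtained when the $W(x_i,x_j)$ are replaced by independent standard Gaussians. Under Eq. (3), $f_N-f_N^{\rm SK}\to0$ for all $\beta$, $b$ and $J$, and the free energy per spin is self-averaging.*

*The confocal kernel $W=\sqrt2K$ satisfies Eq. (3) when $M/N\to\infty$. If instead $\limsup M/N<1/21$, then $f_N-f_N^{\rm SK}$ does not tend to zero at $b=0$ and low temperature.*

The limit is therefore Parisi's formula at $b=0$ [17] and its quantum extension at $b>0$ [14,18]. A width $w\gg w_0N^{1/4}$ suffices, and the exponent $1/4$ is optimal. The same width suffices for the 4/7 resonator of Ref. [11], and for any position density bounded by a constant times $w^{-2}$. The free energies also agree when each atom moves in its own trap and couples through $\sigma^x\cos k_rx\cos k_ry$, with every recoil order kept.

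Equal free energies do not by themselves imply glass order, so we treat the Edwards–Anderson parameter directly. Let $q_N$ be the average of $\mathbb E\langle\sigma^x_i\sigma^x_j\rangle^2$ over pairs $i<j$. Let $e_0\approx0.763$ be the magnitude of the SK ground-state energy per spin, in units of $J$.

**Result 3 (glass order).** *Assume Eq. (3). At $b=0$, $q_N\to\int q^2\,d\mu(q)$, where $\mu$ is the Parisi measure of the SK model. At $b>0$,*

$$
\liminf q_N\ge\frac{1-e^{-2\beta b}}{2\beta b}-\frac{2e_0}{\beta J}. \tag{4}
$$

The measure $\mu$ is a point mass at zero for $\beta J\le1$, while for $\beta J>1$ its support is an interval $[0,q_\beta]$ with $q_\beta>0$ [19]. Glass order at $b=0$ thus sets in exactly at $\beta J=1$. By Eq. (4), it survives at low temperature for $b<J/4e_0\approx0.33J$. Equation (4) was proved for independent Gaussian couplings by Leschke *et al.* [20].

The obstacle in Results 2 and 3 is that the Gibbs state depends on the same positions that generate the couplings. We overcome it by proving that the field on one atom is asymptotically Gaussian for *all* configurations of the other spins at once. This restores Gaussian integration by parts, which the usual interpolation argument needs.

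In summary, the photon-mediated Ising interaction orders by a mean-field Dicke transition for $M\ll N$ and forms an SK glass for $M\gg N$. These statements concern Gibbs states of the effective Hamiltonian with an ideal kernel. They do not describe the driven-dissipative steady state, and we give no useful convergence rate at present experimental sizes. The crossover at finite $M/N$ remains open.

---

## Supplemental Material

For a function of position, $\|\cdot\|$ is the $L^2(\gamma)$ norm. For a random variable, $\|Y\|_{\mathbb E}=(\mathbb EY^2)^{1/2}$. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$, and constants $C$ do not depend on $N$.

We use the symmetrization and contraction inequalities [21] in the following form. Let the $x_j$ be independent, the $\varepsilon_j$ independent random signs, and $\psi$ a 1-Lipschitz function with $\psi(0)=0$. For any family of real functions $\phi$,

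$$
\Big\|\sup_\phi\Big|\sum_j\big[\psi(\phi(x_j))-\mathbb E\psi(\phi(x_j))\big]\Big|\Big\|_{\mathbb E}\le4\Big\|\sup_\phi\Big|\sum_j\varepsilon_j\phi(x_j)\Big|\Big\|_{\mathbb E}. \tag{S1}
$$

### Spectrum of the cavity kernel

Put $x=\mathbf r/w$ and $L=2w^2/w_0^2$. Then $\gamma$ is the standard Gaussian on $\mathbb R^2$, $K(x,y)=\cos(Lx\cdot y)$, and $M=1+L^2$. Let $c\ge0$ solve $c(1+c)=L^2$, and set

$$
\lambda=\frac1{1+c},\qquad \chi=\frac{\tanh\beta b}{b}.
$$

Thus $g_c=1/(N\lambda\chi)$ and $1/\lambda\le\sqrt{2M}$.

Mehler's formula expands $K$ pointwise in orthonormal Hermite–Gauss functions. Odd orders do not contribute. Each even order $n$ has eigenvalue $\lambda[-c/(1+c)]^{n/2}$ and multiplicity $n+1$, and the leading eigenfunction is $e^{-c|x|^2/2}$. Hence $\|K\|=\lambda$, and the absolute eigenvalues sum to $1+2c\le2/\lambda$. The ratio of this sum to $\lambda$ lies between $M$ and $3M$, which justifies calling $M$ the mode number.

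For $p\ge0$, define the zone-plate profile

$$
u(x)=e^{-p|x|^2/2}\cos\big(a|x|^2/2-\pi/4\big),\qquad a^2=(1+p)^2+L^2 .
$$

The $\gamma\otimes\gamma$ average of $K(x,y)e^{-(z-1)|x|^2/2-(z'-1)|y|^2/2}$ is $1/(zz'+L^2)$. Taking $z=1+p-ia$ and $z'=z$ or $\bar z$ gives

$$
(u,Ku)=\frac1{4a(1+p)}+\frac1{4a^2},\qquad \lim_{L\to\infty}\|u\|^2=\frac1{2(1+2p)}. \tag{S2}
$$

Next consider any position density bounded by $n_{\max}$, and a kernel

$$
W=\sum_\ell c_\ell\cos\big[a_\ell\,\mathbf r\cdot\mathbf r'/w_0^2+\varphi_\ell(\mathbf r)+\varphi_\ell(\mathbf r')\big].
$$

The sum is finite, the $a_\ell>0$ are fixed and distinct, and $\sum c_\ell^2=2$. The normalized confocal and 4/7 kernels [11] have this form. By Plancherel's theorem, $e^{ia\mathbf r\cdot\mathbf r'/w_0^2}$ has norm at most $2\pi w_0^2n_{\max}/|a|$, and the phases $\varphi_\ell$ act unitarily. Every term of $W$ and of $W^2-1$ has $a\neq0$. So Eq. (3) holds whenever $N(w_0^2n_{\max})^2\to0$. For the Gaussian cloud this is the condition $M/N\to\infty$.

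### Threshold for few modes

*Reduction to product states.* This step adapts the correlation-rounding proofs of mean-field accuracy [22]. Let $\mathcal F(m)$ be the least free energy of one spin with $\langle\sigma^x\rangle=m$, measured from $f_0$. It is the Legendre transform of

$$
\beta^{-1}\ln\big[\cosh\big(\beta\sqrt{b^2+\phi^2}\big)/\cosh\beta b\big].
$$

This function of $\phi$ is at most $\chi\phi^2/2$ and agrees with it to second order. Therefore $\mathcal F(m)\ge m^2/2\chi$ and $\mathcal F(m)=m^2/2\chi+O(m^4)$. On $[-1,1]^N$ define

$$
\Phi(m)=\sum_i\mathcal F(m_i)-g\sum_{i<j}K_{ij}m_im_j .
$$

The Gibbs variational principle gives $F-Nf_0\le\min\Phi$, where $F=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H}$.

For the converse, measure $\sigma^x$ on $k$ successive independent uniformly chosen sites. By the chain rule, the successive conditional mutual informations with any fixed spin sum to at most $\ln2$. So there is a set of fewer than $k$ sites whose measurement leaves a mean pair mutual information of at most $(\ln2)/k$. By Pinsker's inequality, the mean squared conditional covariance of two spins is then at most $(2\ln2)/k$.

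This measurement preserves the mean Ising energy and changes the transverse energy by at most $kb$. The original entropy is at most $k\ln2$ plus the mean sum of the conditional one-spin entropies. Hence

$$
F-Nf_0\ge\min\Phi-k(b+\beta^{-1}\ln2)-gN^2/\sqrt k .
$$

Since $gN=O(\sqrt M)$, the choice $k=\lceil\sqrt{MN}\rceil$ makes the error $o(N)$.

*Below threshold.* Let $v(x)$ be the vector of eigenfunctions of $K$, each weighted by the square root of its absolute eigenvalue, and put $v_i=v(x_i)$. Then $\mathbb E(y\cdot v)^2\le\lambda|y|^2$ and $\mathbb E|v|^2\le2/\lambda$. With $y=g\sum_im_iv_i$,

$$
-\Phi(m)-\frac{gN}2\le\frac g2\Big|\sum_im_iv_i\Big|^2-\frac{|m|^2}{2\chi}\le\sum_i\psi(y\cdot v_i)-\frac{|y|^2}{2g}. \tag{S3}
$$

Here $\psi(s)=\max_{|m|\le1}(ms-m^2/2\chi)$ is 1-Lipschitz and at most $\chi s^2/2$. For each fixed $y$ and $g_0\le1$, we have $N\mathbb E\psi(y\cdot v)\le|y|^2/2g$. The right side of Eq. (S3) is therefore at most $\sum_i[\psi(y\cdot v_i)-\mathbb E\psi(y\cdot v)]$. By Eq. (S1), the supremum of this sum over $|y|\le R$ has mean at most $4R\sqrt{2N/\lambda}$.

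Let $Y=\sup_{|y|=1}\sum_i|y\cdot v_i|$, which bounds $|\sum_im_iv_i|$. Equation (S1) also gives $\|(Y-N\sqrt\lambda)_+\|_{\mathbb E}\le4\sqrt{2N/\lambda}$.

- If $Y\le2N\sqrt\lambda$, we may take $R=2gN\sqrt\lambda$. This case contributes $O(\sqrt{NM})$ to the mean.
- Otherwise the middle expression in Eq. (S3) is at most $2g(Y-N\sqrt\lambda)^2$. This case contributes $O(M)$.

Since $\Phi(0)=0$, we conclude that $\mathbb E\min\Phi=o(N)$.

*Above threshold.* For $|u|\le1$, the choice $m_i=\epsilon u(x_i)$ gives

$$
\frac{\mathbb E\Phi}N\le\frac{\epsilon^2}{2\chi}\Big[\|u\|^2-g_0\Big(1-\frac1N\Big)\frac{(u,Ku)}\lambda\Big]+O(\epsilon^4).
$$

Along subsequences with bounded $M$, take $u=e^{-c|x|^2/2}$. Along subsequences with $M\to\infty$, take the zone plate. By Eq. (S2), $(u,Ku)/(\lambda\|u\|^2)$ then tends to $(1+2p)/(2+2p)$, which exceeds $1/g_0$ for large fixed $p$. In both cases the bracket stays below a negative constant. A small fixed $\epsilon$ completes the proof of Result 1.

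### Bounds on the local fields

From here on we assume Eq. (3). The Feynman–Kac formula [14] gives

$$
\mathrm{Tr}\,e^{-\beta H}=e^{-\beta Nf_0}\int e^{\beta JX}d\nu,\qquad X=\frac1{\sqrt N}\sum_{i<j}W(x_i,x_j)Q_{ij}.
$$

Here $Q_{ij}(\sigma)=\int_0^1\sigma_i(\tau)\sigma_j(\tau)\,d\tau$, and $\nu$ is the law of the free imaginary-time paths $\sigma$.

We use only that $|\sigma_i(\tau)|\le1$ and that $\nu$ is a probability measure independent of the positions. This covers moving atoms as well. The kinetic energy, a spin-independent trap and $-b\sigma^z$ generate a nonnegative propagator in the position and $\sigma^x$ basis. The path variable is then the value of $\sigma^x\cos k_rx\cos k_ry$.

Let $\mathcal T_\delta=\{t\in[-1,1]^N:|t|^2\le\delta N\}$. For a bounded symmetric kernel $V$, define

$$
S_V(\delta)=\sup_{t\in\mathcal T_\delta,\ s\in\mathcal T_1}\sum_{k\ne j}t_ks_jV(x_k,x_j).
$$

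**Lemma 1.**

$$
\|S_V(\delta)\|_{\mathbb E}\le4N\Big\|\sup_{t\in\mathcal T_\delta}\Big\|\sum_kt_kV(\cdot,x_k)\Big\|\Big\|_{\mathbb E}+16\sqrt\delta\,N^{3/2}\|V\|_{\rm HS}.
$$

*Proof.* We decouple [23]. For a uniformly random set of sites $I$, the sum over $k\ne j$ is four times the average of the sum over $k\in I$, $j\notin I$.

Condition on $I$ and the positions in it, and put $\phi_t=\sum_{k\in I}t_kV(\cdot,x_k)$. The supremum over $s$ is $\sum_{j\notin I}|\phi_t(x_j)|$, whose conditional mean is at most $N\|\phi_t\|$. By Eq. (S1) and Cauchy–Schwarz, the largest deviation from that mean has root mean square at most

$$
4\sqrt{\delta N}\Big[\sum_{k\in I}\mathbb E\Big(\sum_{j\notin I}\varepsilon_jV(x_k,x_j)\Big)^2\Big]^{1/2}\le4\sqrt\delta\,N^{3/2}\|V\|_{\rm HS}.\qquad\square
$$

The field produced at $x$ by spin amplitudes $t$ is $h_t(x)=N^{-1/2}\sum_jt_jW(x,x_j)$. Let $\Gamma$ be the kernel of the operator square of $W$, and put $\xi=S_\Gamma(1)/N$. For $t\in\mathcal T_1$,

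$$
\|h_t\|^2\le B^2|t|^2/N+\xi\le D^2,\qquad D^2:=B^2+\xi. \tag{S4}
$$

Now $\sum_kt_k\Gamma(\cdot,x_k)=\sqrt N\,Wh_t$ and $\|\Gamma\|_{\rm HS}\le B\|W\|$. Lemma 1 therefore gives

$$
\|\xi\|_{\mathbb E}\le\sqrt N\|W\|\big[4(B^2+\|\xi\|_{\mathbb E})^{1/2}+16B\big],
$$

so $\|\xi\|_{\mathbb E}\to0$.

Similarly, let $\xi'=\sup_{t\in\mathcal T_1}N^{-1}\|\sum_jt_j[W^2(\cdot,x_j)-1]\|$. Expanding the square and bounding each term by its absolute value gives $\mathbb E\xi'^2\le C(N^{-1}+\|W^2-1\|)\to0$.

The part of $X$ that involves site $k$ is $X_k=N^{-1/2}\sum_{j\ne k}W(x_k,x_j)Q_{kj}$, and $\sum_kX_k=2X$. Put $s_\delta=S_W(\delta)/N^{3/2}$. Lemma 1 and Eq. (S4) give $\|s_\delta\|_{\mathbb E}\le20B\sqrt\delta+o(1)$.

For every path, the $\lfloor\delta N\rfloor$ largest $|X_k|$ sum to at most $Ns_\delta$. To see this, take $t_k=\mathrm{sgn}(X_k)\sigma_k(\tau)$ on those sites and $s=\sigma(\tau)$, and integrate over $\tau$. For large $N$, each remaining $|X_k|$ is then at most $2s_\delta/\delta$. Consequently

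$$
U_N(R):=\mathbb E\sup_\sigma\frac1N\sum_k|X_k|\,1_{|X_k|>R}\le\mathbb Es_\delta+\frac{4\,\mathbb Es_\delta^2}{\delta^2R}.
$$

For $R\ge1$, the choice $\delta=R^{-2/3}$ yields

$$
\limsup_NU_N(R)\le CR^{-1/3}. \tag{S5}
$$

### Uniform central limit theorem

**Lemma 2.** *For every fixed $A$,*

$$
\mathbb E\sup_{\theta\in[-A,A]^N}\Big|\int e^{ih_\theta}d\gamma-e^{-|\theta|^2/2N}\Big|\to0.
$$

*Proof.* Following Stein [24], define for $t,\theta\in[-A,A]^N$

$$
\Delta(t,\theta)=\int\big(h_t-i\,t\cdot\theta/N\big)e^{ih_\theta}d\gamma .
$$

The function $\varphi(s)=\int e^{ish_\theta}d\gamma$ obeys $\varphi'=-s|\theta|^2\varphi/N+i\Delta(\theta,s\theta)$. It therefore suffices to show that $\mathbb E\sup|\Delta|\to0$.

*Removing one site.* Let $\theta^I$ be $\theta$ with its entries in $I$ set to zero, and put

$$
\Lambda(t,\theta)=\frac1{\sqrt N}\sum_jt_j\big(We^{ih_{\theta^{\{j\}}}}\big)(x_j).
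$$

We have $e^{ih_{\theta^{\{j\}}}}=e^{ih_\theta}[1-i\theta_jW(\cdot,x_j)/\sqrt N+O(1/N)]$. Replacing $W^2$ by 1 in the resulting sum gives, uniformly in $t$ and $\theta$,

$$
|\Lambda-\Delta|\le C(\xi'+N^{-1/2}).
$$

*Removing a small random set.* Let $I$ contain each site independently with probability $\eta$. By Eq. (S4),

$$
\mathbb E_I|\Delta(t,\theta)-\Delta(t,\theta^I)|\le CD\sqrt{\eta+\xi}.
$$

The $j$th term of $\Lambda(t,\theta^I)$ does not depend on whether $j\in I$. Hence

$$
\mathbb E_I\Lambda(t,\theta^I)=\frac1\eta\,\mathbb E_I\frac1{\sqrt N}\sum_{j\in I}t_j\big(We^{ih_{\theta^I}}\big)(x_j).
$$

Combining the last three displays,

$$
\sup|\Delta|\le CD\sqrt{\eta+\xi}+C(\xi'+N^{-1/2})+\frac A\eta\,\mathbb E_IV_I, \tag{S6}
$$

where $V_I=\sup_\theta N^{-1/2}\sum_{j\in I}|(We^{ih_{\theta^I}})(x_j)|$.

*Bounding $V_I$.* For any set of sites $\mathcal A$ and any complex function $F$,

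$$
\frac1{\sqrt N}\sum_{j\in\mathcal A}|(WF)(x_j)|\le2\|F\|\big(B^2|\mathcal A|/N+\xi\big)^{1/2}. \tag{S7}
$$

Indeed, the real and imaginary parts each contribute an inner product with some $h_t$, where $t$ is a sign vector supported on $\mathcal A$, and Eq. (S4) applies. In particular $V_I\le2D$.

Fix $\zeta\in(0,1)$ and round $\theta$ to a grid of mesh $\zeta$, with at most $(2A/\zeta+1)^N$ points. By Eqs. (S4) and (S7), this changes $V_I$ by at most $2\zeta D^2$.

At a grid point, $F=e^{ih_{\theta^I}}$ depends only on the positions outside $I$. Given those positions, the events $|(WF)(x_j)|>\zeta/\sqrt N$ for $j\in I$ are independent. By Chebyshev's inequality, each has probability at most $p_N=N\|W\|^2/\zeta^2$, and $p_N\to0$. The probability that some grid point has at least $\zeta^2N$ such events is thus at most

$$
\big[2(2A/\zeta+1)\,p_N^{\zeta^2}\big]^N\to0 .
$$

Outside this event, we apply Eq. (S7) to the exceptional sites and obtain

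$$
V_I\le2\zeta D^2+\zeta+2(B^2\zeta^2+\xi)^{1/2}.
$$

Since $\zeta$ is arbitrary, $\max_I\mathbb EV_I\to0$. Let $N\to\infty$ and then $\eta\to0$ in Eq. (S6). $\square$

### Integration by parts

Fix $\alpha\ge0$, and let $\langle\cdot\rangle$ average over independent paths $\sigma,\sigma'$ drawn from the measure proportional to $e^{\alpha X}\nu$. Define

$$
\mathcal C=\frac1{N^2}\sum_{k\ne j}\mathbb E\big[\langle Q_{kj}^2\rangle-\langle Q_{kj}\rangle^2\big].
$$

**Lemma 3.** *Uniformly in $\nu$, $\ N^{-1}\mathbb E\langle X\rangle=\alpha\,\mathcal C/2+o(1)$.*

*Proof.* The probability measure $\nu_k\propto e^{\alpha(X-X_k)}\nu$ does not depend on $x_k$. Write $\langle\cdot\rangle_Y$ for its tilt by $e^{\alpha Y(\sigma)}$, so that $\langle\cdot\rangle=\langle\cdot\rangle_{X_k}$.

Let $G_k=N^{-1/2}\sum_{j\ne k}z_jQ_{kj}$, with new independent standard Gaussians $z_j$. Its covariance is $C_k(\sigma,\sigma')=N^{-1}\sum_{j\ne k}Q_{kj}(\sigma)Q_{kj}(\sigma')\in[-1,1]$. Set

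$$
\mathcal I_k(Y)=\langle Y\rangle_Y-\alpha\big\langle C_k(\sigma,\sigma)-C_k(\sigma,\sigma')\big\rangle_Y .
$$

Gaussian integration by parts gives $\mathbb E\,\mathcal I_k(G_k)=0$. The lemma asserts that $N^{-1}\sum_k\mathbb E\,\mathcal I_k(X_k)\to0$.

*Clipped fields.* Let $Y^R$ be $Y$ clipped to $[-R,R]$, with $R\ge1$. The normalization $\nu_k(e^{\alpha Y^R})$ lies in $[e^{-\alpha R},e^{\alpha R}]$, where its inverse powers are uniformly approximated by polynomials. So $\mathcal I_k(Y^R)$ is uniformly approximated by a finite sum of $\nu_k^{\otimes n}$ averages. Each integrand is a bounded continuous function of $Y(\sigma^1),\dots,Y(\sigma^n)$, possibly multiplied by a value of $C_k$.

For fixed paths, the $x_k$ average of $\exp[i\sum_at_aX_k(\sigma^a)]$ is $\int e^{ih_\theta}d\gamma$, with $\theta_j=\sum_at_aQ_{kj}(\sigma^a)$ for $j\neq k$ and $\theta_k=0$. The corresponding average for $G_k$ is $e^{-|\theta|^2/2N}$. Lemma 2 compares these for all paths at once.

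The possible Gaussian covariance matrices form a compact set. Lévy's continuity theorem therefore extends the comparison, uniformly in the paths, to each bounded continuous function. Hence

$$
\mathbb E\,\mathcal I_k(X_k^R)-\mathbb E\,\mathcal I_k(G_k^R)\to0,
$$

uniformly in $k$ and $\nu$.

*Removing the clipping.* Let $P$ and $P_0$ be the probabilities of $|Y|>R$ under $\langle\cdot\rangle_Y$ and $\nu_k$, respectively. The clipped and unclipped tilts have the same conditional law on $|Y|\le R$. Relative to that set, the clipped odds of $Y>R$ are at most the unclipped odds, and the clipped odds of $Y<-R$ are at most the odds under $\nu_k$. The two tilts thus differ by at most $2P+2P_0$ in total variation. It follows that

$$
|\mathcal I_k(Y)-\mathcal I_k(Y^R)|\le C\big[\langle|Y|1_{|Y|>R}\rangle_Y+\nu_k(Y^2)/R\big].
$$

For $Y=X_k$, the disorder and site average of the bracket is at most $U_N(R)+\mathbb ED^2/R$. For $Y=G_k$, Jensen's inequality gives

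$$
\mathbb E\langle G_k^2\rangle_{G_k}\le\mathbb E\big[\nu_k(G_k^2e^{\alpha G_k})\,\nu_k(e^{-\alpha G_k})\big]\le C,
$$

so the bracket has mean at most $C/R$. Let $N\to\infty$ and then $R\to\infty$, using Eq. (S5). $\square$

### Mapping to the SK model

Let $X^{\rm SK}$ be $X$ with independent standard Gaussian couplings. We use the Guerra–Toninelli interpolation [25]:

$$
\mathcal P(t)=\frac1N\,\mathbb E\ln\int e^{\beta J(\sqrt t\,X+\sqrt{1-t}\,X^{\rm SK})}d\nu .
$$

Its derivative is

$$
\mathcal P'(t)=\frac{\beta J}{2N}\Big[\frac{\mathbb E\langle X\rangle}{\sqrt t}-\frac{\mathbb E\langle X^{\rm SK}\rangle}{\sqrt{1-t}}\Big].
$$

Gaussian integration by parts gives $\mathbb E\langle X^{\rm SK}\rangle/N=\beta J\sqrt{1-t}\,\mathcal C/2$. Lemma 3, with the Gaussian term absorbed into $\nu$, gives $\mathbb E\langle X\rangle/N=\beta J\sqrt t\,\mathcal C/2+o(1)$. Thus $\mathcal P'(t)\to0$ for each $t\in(0,1)$. Since $|X|\le Ns_1/2$, we also have $|\mathcal P'(t)|\le C/\sqrt t$. Dominated convergence gives $\mathcal P(1)-\mathcal P(0)\to0$, which is $f_N-f_N^{\rm SK}\to0$.

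For self-averaging, put $\alpha=\beta J$ and $Z=\int e^{\alpha X}d\nu$. Then $\ln Z$ depends on $x_k$ only through $d_k=\ln\nu_k(e^{\alpha X_k})$. Jensen's inequality gives $\alpha\nu_k(X_k)\le d_k\le\alpha\langle X_k\rangle$, and $|X_k|\le B\sqrt N$. The Efron–Stein inequality then yields

$$
\mathrm{Var}\ln Z\le\alpha^2\sum_k\mathbb E\big[\nu_k(X_k^2)+B\sqrt N\langle|X_k|\rangle\big]=O(N^{3/2}).
$$

It remains to show failure for the confocal kernel at small $M/N$. The Ising energy is multilinear, so its minimum over spins equals its minimum over $[-1,1]^N$. Insert $m_i=u(x_i)$ with $p=0$, for which Eq. (S2) gives $(u,Ku)\ge1/(4\sqrt M)$. With $g=J\sqrt{2/N}$,

$$
f_N\le-J\Big(1-\frac1N\Big)\sqrt{\frac N{32M}} .
$$

If $\limsup M/N<1/21$, this is eventually below $-0.81J$. At $b=0$, however, $\lim f_N^{\rm SK}\ge-e_0J-\beta^{-1}\ln2$, and $e_0\le\sqrt{2/\pi}<0.80$ [26]. The two free energies therefore differ at low temperature. This completes the proof of Result 2.

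### Glass order parameter

For pinned spins, $\langle Q_{ij}\rangle=\langle\sigma_i^x\sigma_j^x\rangle$, and $\langle Q_{ij}^2\rangle$ is the Duhamel product of $O=\sigma_i^x\sigma_j^x$ with itself. Let $\bar d_N$ be the pair average of $\mathbb E\langle Q_{ij}^2\rangle$. Lemma 3 reads

$$
q_N=\bar d_N-\frac2{\beta J}\,\frac{\mathbb E\langle X\rangle}N+o(1). \tag{S8}
$$

At $b=0$, $\bar d_N=1$. The quantity $\mathbb E\langle X\rangle/N$ is the derivative in $\beta J$ of the convex function $N^{-1}\mathbb E\ln Z$. By Result 2, this function has the Parisi limit. That limit is differentiable, with derivative $(\beta J/2)(1-\int q^2d\mu)$ [27]. Convexity implies that the derivatives converge, so $q_N\to\int q^2d\mu$.

At $b>0$ we follow Ref. [20], with Eq. (S8) replacing exact Gaussian integration by parts. For a self-adjoint $O$ with $O^2=1$, the Falk–Bruch inequality bounds the Duhamel product below by $(1-e^{-s})/s$, where $s=\langle[O,[\beta H,O]]\rangle/4$. Here $s=\beta b\langle\sigma_i^z+\sigma_j^z\rangle\le2\beta b$, so

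$$
\bar d_N\ge\frac{1-e^{-2\beta b}}{2\beta b}.
$$

Finally, $X$ is a time average of classical energies and is bounded by their maximum. Result 2 at $b=0$, followed by $\beta\to\infty$, shows that the mean of this maximum is $N[e_0+o(1)]$. Inserting both bounds into Eq. (S8) gives Eq. (4) and proves Result 3.
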